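\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newenvironment{subproof}{\par\noindent\textit{Proof of Claim~\theclaim.} }%
{\hfill$\triangleleft$\par\medskip}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\ER}{\ensuremath{\exists\mathbb{R}}}
\newcommand{\NP}{\ensuremath{\mathrm{NP}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SOT}{\textsc{Sorted Order Type}}

\title{The Complexity of Drawing Graphs\\ on a Fixed Number of Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The plane cover number $\rho^2_3(G)$ of a graph~$G$ is the least $k$
  for which some crossing-free straight-line drawing of~$G$
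  in~$\reals^3$ fits into $k$ planes.  Chaplick, Fleszar, Lipp, Ravsky,
  Verbitsky, and Wolff proved that deciding $\rho^2_3(G)\le k$ is
  \NP-hard for every fixed $k\ge2$.  They asked whether the problem is
  \ER-hard when $k$ belongs to the input.

  We show that three planes already suffice for \ER-hardness, and we
  determine the complexity for every value of~$k$.
  \begin{itemize}
  \item For every fixed $k\ge3$, deciding $\rho^2_3(G)\le k$ is
    \ER-complete.
  \item Deciding $\rho^2_3(G)\le2$ is in \NP\ and hence \NP-complete.
    (The case $k=1$ is planarity testing.)
  \item Every graph that can be drawn on three planes has such a drawing
    with integer coordinates.  For every fixed $k\ge3$, however, there
    are $\nu$-vertex graphs with $\rho^2_3=k$ whose optimal integer
    drawings need coordinates with $2^{\Omega(\nu^{1/4})}$ bits.
  \end{itemize}
\end{abstract}

\section{Introduction}

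A graph that is not planar can still be drawn with straight edges and
without crossings if several planes in $\reals^3$ are available.  How
hard is it to tell whether a given number of planes is enough?

Chaplick et al.~\cite{CFLRVW20} introduced the \emph{affine cover number}
$\rho^l_d(G)$.  It is the minimum number of $l$-dimensional affine
subspaces of $\reals^d$ that together contain all vertices and edges of a
crossing-free straight-line drawing of~$G$.  The cases of interest are
the \emph{line cover numbers} $\rho^1_2$ and $\rho^1_3$ and the
\emph{plane cover number}~$\rho^2_3$.

In a second paper~\cite{CFLRVW23}, the same authors studied the
complexity of these parameters.  All three decision problems lie in \ER,
the class of problems that reduce in polynomial time to the existential
theory of the reals~\cite{Schaefer09}; this class contains \NP.  For
lines, they proved \ER-completeness when the bound $k$ is part of the
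input, and fixed-parameter tractability in~$k$.  For planes, they proved
\NP-hardness for every fixed $k\ge2$, and they left open whether the
problem is \ER-hard for unbounded~$k$.  The question is repeated in the
compendium of Schaefer, Cardinal, and
Miltzow~\cite[entry CG42]{Compendium}.  Later work on the plane cover
number includes the tight bound $5\nu-19$, due to Biedl et
al.~\cite{BFMW19}, on the number of edges of a graph with $\nu\ge7$
vertices and $\rho^2_3=2$.  To our knowledge, the complexity bounds
of~\cite{CFLRVW23} for $\rho^2_3$ have not been improved so far.  Our
results are as follows.

\paragraph{Three or more planes.}
In Section~\ref{s:hard}, we prove that ``$\rho^2_3(G)\le k$?'' is
\ER-complete for every \emph{fixed} $k\ge3$ (Theorem~\ref{thm:main}).
This answers the question above.  It also separates planes from lines
sharply, since for fixed $k$ the line cover problems can be solved in
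linear time~\cite{CFLRVW23}.  Some other drawing problems are known to
stay \ER-hard for a fixed number of layers, namely simultaneous geometric
embedding~\cite{Schaefer21,FKMPTV24} and the geometric thickness of
multigraphs~\cite{FKMPTV24}.  The constants in those results are in the
tens or larger, whereas our constant~3 is optimal unless $\NP=\ER$.

In the hardness proof for lines, the covering lines themselves form the
hard geometric object.  This cannot work for three planes, whose
arrangement carries almost no information.  We store real numbers in the
positions of vertices on the lines where the planes meet.  Central
projections copy these numbers from one line to the next.  As all the
lines pass through one point, the projections are affine maps in suitable
coordinates, and comparing two copies tests the orientation of a triple
of points.  A copy is made by enclosing vertices in disjoint triangles of
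one plane.  The same triangles push the common neighbors of these
vertices into another plane, where the next copy is made.  Thus the
intended geometry propagates through the graph by induction.

Several ingredients have precedents.  Chaplick et al.~\cite{CFLRVW23} use
the non-planarity of $K_{3,3}$ to force vertices onto an intersection
line, and they use up additional planes through that line.  Copying a
value by projection through a point is a familiar device in \ER-hardness
proofs; see, e.g., Lubiw, Miltzow, and Mondal~\cite{LMM22}.  Drawings
that spiral around concurrent lines occur
in~\cite{BDDEW19,CFLRVW20,BFMW19}.  Radermacher, Rutter, and
Stumpf~\cite{RRS20} showed that edges that start on one of two lines and
cross the other can obstruct straight-line drawability.  Our projections
are realized by edges of this kind.

\paragraph{Two planes.}
Section~\ref{s:two} shows that ``$\rho^2_3(G)\le2$?'' is in \NP\
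(Theorem~\ref{thm:two}).  This is a short consequence of the theory of
collinear sets developed by Da Lozzo et al.~\cite{DDFMR18} and
Dujmovi\'c et al.~\cite{DFGMR21}.  So the problem is in P for $k=1$,
\NP-complete for $k=2$, and \ER-complete for each $k\ge3$.

\paragraph{Optimal drawings on the grid.}
Drawings on the fewest lines may require irrational
coordinates~\cite{CFLRVW23}.  In Section~\ref{s:grid}, we observe that
this does not happen on three planes, but that exponentially many bits
can be necessary (Theorem~\ref{thm:grid}).

\medskip
Unless stated otherwise, a \emph{drawing} is straight-line and
crossing-free: vertices are distinct points, no edge passes through a
vertex, and two edges meet only in a common endpoint.  We identify
vertices and edges with their images and write $[p,q]$ for the segment
from $p$ to~$q$.

\section{Computational Hardness for Three or More Planes}
\label{s:hard}

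We reduce from the following problem, \SOT.  An instance $\sigma$ assigns
a sign $\sigma(i,j,l)\in\{+1,-1\}$ to all triples $1\le i<j<l\le n$,
where $n\ge3$.  A \emph{realization} of $\sigma$ is a sequence of points
$(x_i,y_i)$ with $x_1<\dots<x_n$ such that, for all $i<j<l$, point $j$
lies strictly above the line through the points $i$ and $l$ if
$\sigma(i,j,l)=+1$, and strictly below it otherwise.  The task is to
decide whether a realization exists.  The next lemma is standard, and we
prove it for completeness.

\begin{lemma}\label{lem:sot}
  \SOT\ is \ER-hard.
\end{lemma}

\begin{proof}
  Let $\chi$ prescribe an orientation, $+1$ for counterclockwise and $-1$
  for clockwise, for every triple of $n+1$ elements.  It is \ER-hard to
  decide whether some points in the plane have these
  orientations~\cite{Mnev88,Shor91}; see also~\cite{Matousek14}.

  If such points exist, then sorting them around a vertex of their convex
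  hull gives a numbering $0,\dots,n$ with $\chi(0,i,j)=+1$ for all
  $0<i<j$.  We look for such a numbering by trying each element as~$0$
  and sorting.  If there is none, we output a fixed no-instance.
  Otherwise, we set $\sigma(i,j,l)=-\chi(i,j,l)$ for $0<i<j<l$.

  In any point set with the orientations $\chi$, the points $1,\dots,n$
  lie in an open half-plane with point $0$ on its boundary.  After a
  translation and a rotation, point $0$ is the origin and the half-plane
  is $\{(s,t):s>0\}$.  The map $(s,t)\mapsto(t/s,1/s)$ is a bijection from
  this half-plane to the upper half-plane.  It preserves the orientations
  of triples and turns the angular order around the origin into the order
  by first coordinate.  So it yields a realization of~$\sigma$.
  Conversely, translate a realization of $\sigma$ into the upper
  half-plane, apply the inverse map, and add the origin.
\end{proof}

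\begin{theorem}\label{thm:main}
  For every fixed $k\ge3$, the decision problem ``$\rho^2_3(G)\le k$?''
  is \ER-complete.
\end{theorem}

Membership in \ER\ is proved in~\cite[Section~2]{CFLRVW23}.  For
hardness, we fix $k\ge3$ and build a graph $G_\sigma$ from an
instance~$\sigma$.  Lemmas~\ref{lem:draw} and~\ref{lem:sound} below show
that $\rho^2_3(G_\sigma)\le k$ if and only if $\sigma$ has a realization.

Let $N=\binom n3$, and number the triples from $1$ to~$N$.  If the $t$-th
triple is $i_1<i_2<i_3$, set
\[
  s_{t,2}=\sigma(i_1,i_2,i_3),\qquad s_{t,1}=s_{t,3}=-\sigma(i_1,i_2,i_3).
\]
Points with $x_1<\dots<x_n$ satisfy the condition for this triple if and
only if there is an affine function $\theta\colon\reals\to\reals$ with
\begin{equation}\label{eq:test}
  s_{t,r}\cdot\bigl(y_{i_r}-\theta(x_{i_r})\bigr)>0
  \qquad\text{for } r=1,2,3.
\end{equation}
Indeed, \eqref{eq:test} says that the graph of $\theta$ separates the
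middle point from the two outer points, with the middle point on the
prescribed side.

\paragraph{The construction.}
Let $m=4n+4k^{2k-1}$.  We start from a rooted tree, whose vertices we
call \emph{nodes}.  The root $A_0$ has three children $A_1$, $B_1$,
and~$C$.  For $1\le d<3N$, the node $A_d$ has the single child $A_{d+1}$,
and $B_d$ has the single child~$B_{d+1}$.  The \emph{type} of a node is
its depth modulo~3.  Note that every node of type~2 has a child.  The
graph $H$ consists of the following parts.

\begin{description}
\item[Walls.] Every node $U$ has $m$ disjoint edges $u_iu_i'$
  ($1\le i\le m$), its \emph{walls}.  Their endpoints are the \emph{wall
  vertices} of~$U$.  For nodes called $V$, $W$, or $Z$, we use the
  corresponding lower-case letters.  At the root only, we add the edges
  $u_i'u_{i+1}$ ($1\le i<m$) and obtain the \emph{root path}.
\item[Hubs.] Every node has some \emph{hubs}, which are new vertices
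  adjacent to all its wall vertices.  The root has $2k-2$ hubs, the other
  nodes of type~0 have $2k-4$ hubs, and the nodes of types 1 and~2 have
  two hubs.
\item[Links.] For each child $V$ of a node $U$, we reserve a hub $h_V$
  of~$U$.  For every $i$, we join $v_i$ to $h_V$, $u_i$, and $u_i'$, and
  we join $v_i'$ to $h_V$ and~$u_i'$; see Fig.~\ref{fig:link}.
\item[Tests.] For the $t$-th triple $i_1<i_2<i_3$, we reserve a hub
  $h^A_t$ of $A_{3t-2}$ and a hub $h^B_t$ of~$B_{3t}$.  For $r=1,2,3$, let
  \[
    (a_{t,r},b_{t,r})=
    \begin{cases}
      (2i_r,\;2n+2i_r-1)&\text{if } s_{t,r}=+1,\\
      (2i_r-1,\;2n+2i_r)&\text{if } s_{t,r}=-1.
    \end{cases}
  \]
  We add a \emph{test vertex} $p_{t,r}$ and join it to $h^A_t$, to
  $h^B_t$, to both ends of wall number $a_{t,r}$ of $A_{3t-2}$, and to
  both ends of wall number $b_{t,r}$ of~$B_{3t}$.
\end{description}
No hub is reserved twice.  This is possible since the root needs three
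reserved hubs and every other node needs at most two.  The graph
$G_\sigma$ is the disjoint union of two copies of $H$ and one~$K_5$.  It
has $O(n^4)$ vertices and can be computed in polynomial time.

The intention is that the number $x_i$ sits between walls $2i-1$ and
$2i$, and that $y_i$ sits between walls $2n+2i-1$ and $2n+2i$.  Walls can
only shrink when they are passed down the tree, so these numbers stay in
their gaps.  The walls beyond the first $4n$ only serve counting
arguments.

\begin{figure}[tb]
  \centering
  \begin{tikzpicture}[xscale=.85,yscale=1.05]
    \coordinate (h) at (-5,5);
    \fill[black!8] (h) -- (1,0) -- (3,0) -- cycle;
    \fill[black!8] (h) -- (4,0) -- (9,0) -- cycle;
    \draw[dashed] (-1,0) -- (10,0);
    \draw[dashed] (0,-.4) -- (0,4.6);
    \foreach \l/\r/\p/\q in {1/3/1.15/1.55,4/9/2.52/2.92} {
      \draw (\l,0) -- (h) -- (\r,0);
      \draw[gray] (h) -- (0,\p) -- (\l,0);
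      \draw[gray] (0,\p) -- (\r,0) -- (0,\q) -- (h);
      \draw[ultra thick] (\l,0) -- (\r,0);
      \draw[ultra thick] (0,\p) -- (0,\q);
      \fill (\l,0) circle (1.8pt) (\r,0) circle (1.8pt)
            (0,\p) circle (1.8pt) (0,\q) circle (1.8pt);
    }
    \fill (h) circle (2pt);
    \node[left] at (h) {$h_V$};
    \node[below left] at (0,0) {$O$};
    \node[below] at (1,0) {$u_1$};
    \node[below] at (3,0) {$u_1'$};
    \node[below] at (4,0) {$u_2$};
    \node[below] at (9,0) {$u_2'$};
    \draw[dotted] (0,1.15) -- (-1.3,.8) node[left] {$v_1$};
    \draw[dotted] (0,1.55) -- (-2,1.5) node[left] {$v_1'$};
    \draw[dotted] (0,2.52) -- (2,3) node[right] {$v_2$};
    \draw[dotted] (0,2.92) -- (1.2,3.6) node[right] {$v_2'$};
  \end{tikzpicture}
  \caption{The intended drawing of the links from a node $U$ to a
    child~$V$.  Two walls of each node are shown in bold.  The dashed
    lines are the intersections with other covering planes.  The hubs of
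    $V$ cannot lie in the depicted plane.}
  \label{fig:link}
\end{figure}

\begin{lemma}\label{lem:draw}
  If $\sigma$ has a realization, then $\rho^2_3(G_\sigma)\le k$.
\end{lemma}

\begin{proof}
  Let $e_1,e_2,e_3$ be the standard basis.  We use the three coordinate
  planes and $k-3$ further planes through the $e_1$-axis.  The main task
  is to draw $H$ on these planes so that it avoids the origin.

  \paragraph{Choosing intervals.}
  Take a realization $(x_i,y_i^0)$ and functions $\theta^0_t$
  satisfying~\eqref{eq:test}.  For $c=x_n-x_1+1$ and a small $\tau>0$,
  let
  \[
    y_i=x_i+c+\tau y_i^0,\qquad \theta_t(\xi)=\xi+c+\tau\theta^0_t(\xi).
  \]
  Then each $\theta_t$ is increasing, \eqref{eq:test} still holds, and
  $x_1<\dots<x_n<y_1<\dots<y_n$.  As $\tau\to0$, the gaps in this
  sequence stay bounded away from zero.  For the $t$-th triple, let
  $\xi_{t,r}$ be the midpoint of $x_{i_r}$ and $\theta_t^{-1}(y_{i_r})$.
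  The differences $\xi_{t,r}-x_{i_r}$ and $y_{i_r}-\theta_t(\xi_{t,r})$
  both have the sign $s_{t,r}$, and they tend to zero with~$\tau$.

  Fix a sufficiently small~$\tau$.  Taking one interval just left and one
  just right of each of $x_1,\dots,y_n$, and further intervals to the
  right of all these, we obtain disjoint compact intervals
  $J^0_1<\dots<J^0_m$ such that the following holds for $d=0$:
  \begin{equation}\label{eq:inside}
    \xi_{t,r}\in\operatorname{int}J^d_{a_{t,r}}
    \quad\text{and}\quad
    \theta_t(\xi_{t,r})\in\operatorname{int}J^d_{b_{t,r}}
    \qquad\text{for all $t$ and $r$.}
  \end{equation}
  For $d=1,\dots,3N$, choose non-degenerate compact intervals
  $J^d_i\subset\operatorname{int}J^{d-1}_i$ such that \eqref{eq:inside}
  remains true.  Finally, add a small constant to each $\theta_t$,
  preserving~\eqref{eq:inside}, so that
  \begin{equation}\label{eq:generic}
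    \text{$\theta_t$ maps no endpoint of any $J^{3t-2}_i$ to an endpoint
      of any $J^{3t}_j$.}
  \end{equation}

  \paragraph{The skeleton.}
  Add nodes $T_1,\dots,T_N$ to the tree.  The \emph{arcs} are the tree
  edges, directed away from the root, together with $A_{3t-2}\to T_t$ and
  $B_{3t}\to T_t$ for all~$t$.  We place each node $U$ at the point
  $\eta_Ue_U$ given by the following table, in which the three entries
  refer to $d\equiv0,1,2\pmod 3$.
  \[
    \begin{array}{c|cccc}
      U & A_d & B_d & C & T_t\\\hline
      e_U & e_1,\ e_2,\ e_3 & -e_1,\ e_3,\ -e_2 & -e_2 & -e_3\\
      \eta_U & 2d+1 & 2d & 1 & t
    \end{array}
  \]
  These points are distinct.  The \emph{axis} of $U$ is the line spanned
  by~$e_U$.  We draw each arc as a segment, which runs through a quadrant
  of a coordinate plane.  Naming quadrants by their two directions,
  \begin{itemize}
  \item the arcs $A_d\to A_{d+1}$ use $(e_1,e_2)$, $(e_2,e_3)$, and
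    $(e_3,e_1)$;
  \item the arcs $B_d\to B_{d+1}$ use $(e_3,-e_2)$, $(-e_2,-e_1)$, and
    $(-e_1,e_3)$;
  \item the arcs into the nodes $T_t$ use $(e_2,-e_3)$ and $(-e_1,-e_3)$;
  \item $A_0\to C$ uses $(e_1,-e_2)$, and $A_0\to B_1$ is the innermost
    arc in $(e_3,e_1)$.
  \end{itemize}
  In each quadrant, the arcs have the same order on both half-axes.
  Hence this \emph{skeleton} is crossing-free.

  For a tree node $U$, consider the covering planes that contain the axis
  of $U$ but not the arc entering~$U$.  The axis cuts them into the
  \emph{free half-planes} of~$U$.  The table shows that $U$ has exactly
  as many free half-planes as hubs, that the arcs leaving $U$ lie in
  distinct free half-planes, and that the two arcs entering $T_t$ lie in
  different planes.  Each arc leaving $U$ corresponds to a reserved hub
  of $U$, and we assign this hub to the half-plane of the arc.  The other
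  hubs are assigned bijectively to the remaining free half-planes.

  \paragraph{Placing the vertices.}
  Let $\eps>0$ be small.  For a node $U$ of depth $d$, let
  \[
    \gamma_U(\xi)=\frac{e_U}{1/\eta_U+\eps^{d+1}\xi},
  \]
  where the nodes $T_t$ count as having depth $3N+1$.  We only evaluate
  these maps on a bounded set that does not depend on $\eps$, so all
  denominators are positive.  For a tree node $U$ of depth $d$, we place
  $u_i$ and $u_i'$ at the images under $\gamma_U$ of the left and the
  right endpoint of~$J_i^d$.  We place $p_{t,r}$ at
  $\gamma_{T_t}(\xi_{t,r})$.  Each unreserved hub of $U$ goes into the
  interior of its half-plane, at distance $\eps$ from~$\eta_Ue_U$.

  Now consider an arc $U\to V$.  Let $\gamma=\gamma_V$, except that
  $\gamma=\gamma_{T_t}\circ\theta_t^{-1}$ for the arc $B_{3t}\to T_t$.
  In all cases we can write
  \[
    \gamma_U(\xi)=\frac{e_U}{\alpha+\beta\xi},\qquad
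    \gamma(\xi)=\frac{e_V}{\alpha'+\beta'\xi}
  \]
  with $\beta,\beta'>0$.  As $\eps\to0$, we have $\alpha=1/\eta_U$,
  $\alpha'\to1/\eta_V$, and $\kappa:=\beta'/\beta\to0$.  We place the hub
  of the arc at
  \[
    h=\frac{e_V-\kappa e_U}{\alpha'-\kappa\alpha}.
  \]
  This point lies in the assigned half-plane and tends to~$\eta_Ve_V$.
  Moreover,
  \[
    (\alpha'+\beta'\xi)\,\gamma(\xi)
    =(\alpha'-\kappa\alpha)\,h+\kappa(\alpha+\beta\xi)\,\gamma_U(\xi).
  \]
  The two coefficients on the right are positive and add up to the one on
  the left.  Therefore
  \begin{equation}\label{eq:between}
    \text{$\gamma(\xi)$ is an interior point of $[h,\gamma_U(\xi)]$.}
  \end{equation}

  \paragraph{Absence of crossings.}
  The \emph{fan} of a hub $h$ of $U$ consists of the walls of $U$ (the
  whole root path if $U=A_0$) and the edges from $h$ to the wall vertices
  of~$U$.  If $h=h_V$, it also contains the walls of $V$ and the links
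  from $U$ to~$V$.  If $h$ is reserved for a test, it also contains the
  three test vertices and their edges to $h$ and to the walls of~$U$.
  Every vertex and every edge of $H$ belongs to a fan.

  Each fan is crossing-free.  To see this, let $d$ be the depth of $U$,
  and note that the triangles $hu_iu_i'$ pairwise meet only in~$h$.
  Suppose that $h=h_V$.  By~\eqref{eq:between}, the segment
  $\gamma_V(J^d_i)$ runs across the $i$-th triangle from the side
  $[h,u_i]$ to the side $[h,u_i']$.  Its interior contains $v_i$ and
  $v_i'$ in this order.  So $v_i$ lies inside the triangle $hu_iu_i'$,
  and $v_i'$ lies inside the triangle $hv_iu_i'$, as in
  Fig.~\ref{fig:link}.  If $h$ is reserved for a test, then, by
  \eqref{eq:inside} and~\eqref{eq:between}, each test vertex lies inside
  the triangle formed by its three neighbors in the fan.  The three test
  vertices use different triangles.

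  Each fan lies in the half-plane of its hub, and within the convex hull
  of the hub and the walls of~$U$.  As $\eps\to0$, this hull converges to
  an arc of the skeleton or, for an unreserved hub, to the
  point~$\eta_Ue_U$.  For small $\eps$, two fans can therefore meet only
  if their limits share a node.  There are three cases.
  \begin{itemize}
  \item The fans belong to two hubs of the same node~$U$.  They lie in
    different half-planes, so they meet only on the axis of~$U$.  Both
    intersect this axis precisely in the walls of $U$ (or in the root
    path).
  \item One fan belongs to the arc entering a tree node $U$, and the
    other one to a hub of~$U$.  They lie in different planes through the
    axis of~$U$.  The second fan meets this axis only in the walls of
    $U$, and these are edges of the first fan.
  \item The fans belong to the two arcs entering~$T_t$.  They lie in
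    different planes through the $e_3$-axis.  Apart from the three test
    vertices, the first fan meets this axis only at the points
    $\gamma_{T_t}(\xi)$ with $\xi$ an endpoint of some~$J_i^{3t-2}$.  The
    second one meets it only at the points
    $\gamma_{T_t}(\theta_t^{-1}(\zeta))$ with $\zeta$ an endpoint of
    some~$J_j^{3t}$.  These points are distinct by~\eqref{eq:generic}.
  \end{itemize}
  In each case, the two fans intersect only in their common vertices and
  edges.  Thus we have a drawing of $H$, and for small $\eps$ it avoids
  the origin.

  For the second copy of $H$, we scale this drawing by a large factor.
  The points $e_1$, $-e_1$, $e_2$, $2e_2$, and $e_3$ give a drawing of
  $K_5$ on the coordinate planes, which we scale by a small factor.  The
  three drawings are then disjoint, and scaling preserves all $k$ planes.
\end{proof}

For the converse, we need some simple facts about a drawing that is
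covered by finitely many planes.  Every edge lies in one of the covering
planes, and it lies in every plane that contains both of its ends.  We
call a vertex \emph{private} to a covering plane if it lies in no other
covering plane; then all its neighbors lie in that plane.  No plane
contains a $K_5$ or a subdivision of~$K_{3,3}$.  A vertex with three
neighbors on a line does not lie on that line, and three pairwise
adjacent vertices are not collinear.

For a hub $h$ of a node $U$, let $\Delta_i(h)$ be the \emph{open}
triangle with corners $h$, $u_i$, and~$u_i'$.

\begin{lemma}\label{lem:fan}
  Consider a drawing of $H$ in which the walls of a node $U$ lie on a
  line~$L$.  Let $\Pi$ be a plane that contains $L$ and two hubs $h$ and
  $\tilde h$ of~$U$.
  \begin{enumerate}
  \item[(a)] Every vertex in $\Pi$ that is adjacent to $h$, $u_i$, and
    $u_i'$ lies in $\Delta_i(h)$.
  \item[(b)] If a vertex lies in $\Delta_i(h)$, then each of its
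    neighbors in $\Pi$ lies in $\Delta_i(h)$ or is a corner
    of~$\Delta_i(h)$.
  \item[(c)] If $i\ne j$, then a vertex in $\Delta_i(h)$ and a vertex in
    $\Delta_j(h)$ have no common neighbor in $\Pi$ other than~$h$.
  \end{enumerate}
  In particular, if $h=h_V$ and the walls of $V$ lie in $\Pi$, then
  $[v_i,v_i']\subset\Delta_i(h)$ for all $i$, and no hub of $V$ lies
  in~$\Pi$.
\end{lemma}

\begin{proof}
  The two hubs are not on~$L$.  They lie on opposite sides of $L$, since
  otherwise we could join a point on the other side to $u_1,u_2,u_3$ and
  obtain a plane~$K_{3,3}$.  Consider the plane graph formed by the walls
  of $U$ and the edges from $h$ and $\tilde h$ to the wall vertices.  Its
  faces are the triangles $\Delta_i(h)$ and $\Delta_i(\tilde h)$, one
  quadrilateral for each gap between consecutive walls on $L$, and the
  outer face.  The last two kinds of faces are incident to only two wall
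  vertices, and these belong to different walls.  So $\Delta_i(h)$ is the
  only face incident to $h$, $u_i$, and~$u_i'$.  A vertex as in~(a) is
  not a vertex of this plane graph, and (a) follows.

  Part (b) holds because the sides of $\Delta_i(h)$ are edges.  It
  implies (c), as the closures of $\Delta_i(h)$ and $\Delta_j(h)$ share
  only~$h$.  For the last statement, apply (a) to $v_i$, then (b) to its
  neighbor $v_i'$, and then (c) to $v_1$ and~$v_2$.
\end{proof}

\begin{lemma}\label{lem:sound}
  We have $\rho^2_3(G_\sigma)\ge k$.  If $\rho^2_3(G_\sigma)=k$, then
  $\sigma$ has a realization.
\end{lemma}

\begin{proof}
  Fix a drawing of $G_\sigma$ and a cover by at most $k$ planes.  We
  first determine the arrangement of the planes.

  \begin{claim}\label{cl:planes}
    For either copy of $H$, there are a line $S$ and a set $I$ of $4k$
    indices with the following properties.  The cover consists of $k-1$
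    planes that contain $S$ and one plane $Q$ that does not.  The
    vertices $u_i$ of the root with $i\in I$ lie on~$S$.  No hub of the
    root lies on $S$, and each covering plane through $S$ contains
    exactly two hubs of the root.
  \end{claim}

  \begin{subproof}
    For each index $i$ and each hub $h$ of the root, choose a covering
    plane containing the edge~$hu_i$.  For a given $i$, there are at most
    $k^{2k-2}$ ways to make these choices.  Since $m\ge4k\cdot k^{2k-2}$,
    the choices agree for all $i$ in some set $I$ of size~$4k$.  Thus
    each hub has one chosen plane.  No plane is chosen for three hubs, as
    it would contain a~$K_{3,3}$.  So at least $k-1\ge2$ planes are
    chosen.  Each of them contains all $u_i$ with $i\in I$.  Hence these
    vertices lie on a line $S$ common to all chosen planes, and no hub of
    the root lies on~$S$.

    Suppose that all covering planes contain~$S$.  At most two vertices
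    of the $K_5$ lie on~$S$.  The others are private and pairwise
    adjacent, so they lie in a single plane.  This plane then contains
    the whole $K_5$, which is impossible.  Hence there are exactly $k$
    covering planes, and exactly $k-1$ of them are chosen, each for two
    hubs.  A hub lies in only one plane through $S$, because it is not
    on~$S$.
  \end{subproof}

  This proves the first statement of the lemma.  It also shows that the
  $k$ planes have exactly one common point $O$ in projective space.  (The
  point is at infinity if $Q$ is parallel to~$S$.)  The drawing of at
  least one copy of $H$ avoids~$O$.  From now on we consider only this
  copy, and we take $S$, $I$, and $Q$ from Claim~\ref{cl:planes} for it.
  The covering planes through $S$ are the \emph{pencil planes}.  We will
  often use that a point outside $S$ lies in at most one pencil plane,
  and that no vertex of $H$ lies in both $S$ and~$Q$.

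  Let $U$ be a node of type~0, and let $I'$ be a set of at least $4k$
  indices such that $u_i\in S$ for all $i\in I'$.  We call $U$
  \emph{blocked on $I'$} if every pencil plane contains a subdivision of
  $K_{2,|I'|}$ whose larger side is $\{u_i:i\in I'\}$ and that uses no
  wall vertex and no hub of a child of~$U$.

  \begin{claim}\label{cl:private}
    If $U$ is blocked on $I'$ and $V$ is a child of $U$, then $h_V$ is
    private to a pencil plane.
  \end{claim}

  \begin{subproof}
    Let $g$ be one of the two hubs of~$V$.  Suppose that a pencil plane
    contains the edges $gv_i$ for three indices $i\in I'$.  Then it
    contains the three paths $gv_iu_i$, and together with the subdivided
    $K_{2,|I'|}$ they give a subdivided~$K_{3,3}$.  Hence $gv_i$ lies
    in a pencil plane for at most $2(k-1)$ indices $i\in I'$.

    The same holds for the other hub of~$V$.  So for at least
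    $4k-4(k-1)>3$ indices $i$, the edges from $v_i$ to both hubs of $V$
    lie in~$Q$.  As $h_V$ is a third common neighbor of these vertices
    $v_i$, it does not lie in~$Q$.  It does not lie on $S$ either, since
    it has three neighbors there.
  \end{subproof}

  We call a node $U$ of type~0 \emph{regular} if all its walls lie on
  $S$, it is blocked on $\{1,\dots,m\}$, and each of its hubs lies in a
  pencil plane together with a second hub of~$U$.

  \begin{claim}\label{cl:root}
    The root is regular.
  \end{claim}

  \begin{subproof}
    By Claim~\ref{cl:planes}, the root is blocked on~$I$.  By
    Claim~\ref{cl:private}, each of $h_{A_1}$, $h_{B_1}$, and $h_C$ is
    private to a pencil plane.  A pencil plane contains only two hubs of
    the root, so two of these three hubs are private to different planes.
    All wall vertices of the root lie in both planes, hence on~$S$.  The
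    two hubs in each pencil plane provide the remaining properties.
  \end{subproof}

  The next two claims carry regularity three levels down the tree.

  \begin{claim}\label{cl:one}
    Let $V$ be a child of a regular node~$U$.  Then
    $[v_i,v_i']\subset\Delta_i(h_V)$ for all $i$, the walls of $V$ lie on
    the line $P\cap Q$ for some pencil plane $P$, and both hubs of $V$
    lie in~$Q$.  Moreover, every vertex that is adjacent to a hub of $V$
    and to a wall vertex of $V$ lies in~$Q$.
  \end{claim}

  \begin{subproof}
    By Claim~\ref{cl:private}, $h_V$ is private to a pencil plane $P$, so
    the walls of $V$ lie in~$P$.  As $U$ is regular, Lemma~\ref{lem:fan}
    applies in~$P$.  It gives $[v_i,v_i']\subset\Delta_i(h_V)$ and shows
    that the hubs of $V$ are not in~$P$.  The triangles $\Delta_i(h_V)$
    are disjoint from $S$, so their points lie in no covering plane other
    than $P$ and~$Q$.  Hence all edges between wall vertices and hubs of
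    $V$ lie in~$Q$.  This proves the first part.

    Let $q\notin Q$ be adjacent to a hub $g$ of $V$ and to $v_i$
    or~$v_i'$.  The edge from $q$ to this wall vertex must lie in~$P$.
    No corner of $\Delta_i(h_V)$ is adjacent to $g$, so
    $q\in\Delta_i(h_V)$ by Lemma~\ref{lem:fan}(b).  Then $q$ is private
    to $P$, which contradicts $g\notin P$.
  \end{subproof}

  \begin{claim}\label{cl:two}
    Let $V$ be a child of a regular node, let $W$ be a child of $V$, and
    let $Z$ be the child of~$W$.  Then $[w_i,w_i']\subset\Delta_i(h_W)$
    and $[z_i,z_i']\subset\Delta_i(h_Z)$ for all $i$, the walls of $W$
    lie on the line $P'\cap Q$ for some pencil plane $P'$, and $Z$ is
    regular.
  \end{claim}

  \begin{subproof}
    Each wall vertex of $W$ is adjacent to $h_W$ and to a wall vertex
    of~$V$.  By Claim~\ref{cl:one}, the walls of $W$ lie in $Q$, and
    Lemma~\ref{lem:fan} applies to $V$ in~$Q$.  So
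    $[w_i,w_i']\subset\Delta_i(h_W)$, and neither of the two hubs $h_Z$
    and $\tilde h$ of $W$ lies in~$Q$.

    We show next that $h_Z\notin S$.  Let $f$ and $\tilde f$ be two hubs
    of~$Z$.  If $z_i\in Q$, then $z_i\in\Delta_i(h_W)$ by
    Lemma~\ref{lem:fan}(b), since $z_i$ is adjacent to~$w_i$.  By
    Lemma~\ref{lem:fan}(c), the edge $fz_i$ therefore lies in $Q$ for at
    most one $i$, and the same is true of~$\tilde fz_i$.  Now suppose
    that $h_Z\in S$.  Then at most two of its neighbors $z_i$ lie on~$S$.
    For each of the at least $m-4$ remaining indices $i$, the vertex
    $z_i$ lies in a unique pencil plane, and this plane contains $f$,
    $\tilde f$, and~$h_Z$.  Since $m-4>2(k-1)$, three of these vertices
    $z_i$ lie in the same pencil plane.  This plane contains a $K_{3,3}$,
    a contradiction.

    Thus $h_Z$ is private to a pencil plane~$P'$, and the walls of $W$
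    and of $Z$ lie in~$P'$.  The vertex $w_1\in Q$ is not on $S$, so $P'$
    and $Q$ are the only covering planes through it.  Its neighbor
    $\tilde h\notin Q$ therefore lies in~$P'$.  Now Lemma~\ref{lem:fan}
    applies to $W$ in $P'$, with $L=P'\cap Q$.  It gives
    $[z_i,z_i']\subset\Delta_i(h_Z)$ and shows that no hub of $Z$ lies
    in~$P'$.

    The triangles $\Delta_i(h_Z)$ are disjoint from $L$ and hence
    from~$Q$.  So every edge between a wall vertex and a hub of $Z$ lies
    in a pencil plane other than~$P'$.  Each wall vertex of $Z$ thus lies
    in two pencil planes, that is, on~$S$.  The $2k-4$ hubs of $Z$ lie in
    the $k-2$ pencil planes other than~$P'$.  No plane contains three of
    them, so each of these planes contains exactly two, and these form a
    $K_{2,m}$ with $z_1,\dots,z_m$.  In $P'$, the edges $h_Zz_i$ and the
    paths $\tilde hw_iz_i$ form a subdivided~$K_{2,m}$.  Hence $Z$ is
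    regular.
  \end{subproof}

  By induction, all nodes of type~0 are regular, and Claims~\ref{cl:one}
  and~\ref{cl:two} cover all other nodes.

  \begin{claim}\label{cl:test}
    For each $t$, the vertices $p_{t,1},p_{t,2},p_{t,3}$ lie on the line
    $P\cap Q$ for some pencil plane $P$, and
    $p_{t,r}\in\Delta_{a_{t,r}}(h^A_t)\cap\Delta_{b_{t,r}}(h^B_t)$ for
    $r=1,2,3$.
  \end{claim}

  \begin{subproof}
    The node $A_{3t-2}$ has type~1.  By Claim~\ref{cl:one}, the test
    vertices lie in $Q$, and Lemma~\ref{lem:fan}(a) gives
    $p_{t,r}\in\Delta_{a_{t,r}}(h^A_t)$.  Since $a_{t,1}\ne a_{t,2}$,
    Lemma~\ref{lem:fan}(c) shows that $h^B_t\notin Q$.  The node $B_{3t}$
    is regular, so its hub $h^B_t$ is not on $S$ and is private to a
    pencil plane $P$ that contains a second hub of~$B_{3t}$.  Hence the
    test vertices lie in $P$, and Lemma~\ref{lem:fan}(a) gives
    $p_{t,r}\in\Delta_{b_{t,r}}(h^B_t)$.
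  \end{subproof}

  It remains to read off a realization.  The walls of each node $U$ lie
  on a line $L_U$, and the three vertices of the $t$-th test lie on a
  line~$L_t$.  Each of these lines is $S$ or the intersection of $Q$ with
  a pencil plane, so its projective closure passes through~$O$.  For such
  a line $L$, let $L^*$ be its projective closure with $O$ removed.  We
  regard $L^*$ as an affine line whose point at infinity is~$O$.

  Let $h$ be a reserved hub of a node $U$, and let $L$ be the line of the
  corresponding child or test.  The lines $L$ and $L_U$ lie in a common
  plane with~$h$.  Neither of them contains $h$, which has three
  neighbors on each.  The central projection from $h$ is therefore a
  projective bijection between the closures of $L$ and~$L_U$.  It fixes
  $O$, so it restricts to an \emph{affine} bijection
  $\pi_h\colon L^*\to L_U^*$.  This map sends $L\cap\Delta_i(h)$ into the
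  interior of the wall $[u_i,u_i']$.

  The root path is drawn on $S$ without overlaps and avoids~$O$.  Hence
  there is an affine bijection $\varphi_{A_0}\colon S^*\to\reals$ that
  maps the walls of the root to compact intervals $J_1<\dots<J_m$, in the
  order of their indices.  For a child $V$ of $U$, define
  $\varphi_V=\varphi_U\circ\pi_{h_V}$.  By induction, $\varphi_U$ is an
  affine bijection from $L_U^*$ to $\reals$ that maps the $i$-th wall of
  $U$ into $J_i$, for every node $U$ and every~$i$.  We set
  \begin{equation}\label{eq:read}
    x_i=\max J_{2i-1},\qquad y_i=\max J_{2n+2i-1}\qquad(1\le i\le n).
  \end{equation}
  Then $x_1<\dots<x_n$.

  Consider the $t$-th triple $i_1<i_2<i_3$.  Let
  $\varphi=\varphi_{A_{3t-2}}\circ\pi_{h^A_t}$ and
  $\psi=\varphi_{B_{3t}}\circ\pi_{h^B_t}$.  Both are affine bijections
  from $L_t^*$ to $\reals$, so $\theta=\psi\circ\varphi^{-1}$ is an
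  affine function.  Put $\xi_r=\varphi(p_{t,r})$.  By
  Claim~\ref{cl:test},
  \[
    \xi_r\in\operatorname{int}J_{a_{t,r}}
    \quad\text{and}\quad
    \theta(\xi_r)\in\operatorname{int}J_{b_{t,r}}.
  \]
  Both $a_{t,r}$ and $b_{t,r}$ increase with $r$, so $\theta$ is
  increasing.  If $s_{t,r}=+1$, then $\xi_r>x_{i_r}$ and
  $\theta(\xi_r)<y_{i_r}$, which gives $\theta(x_{i_r})<y_{i_r}$.  If
  $s_{t,r}=-1$, then $\xi_r<x_{i_r}$ and $\theta(\xi_r)>y_{i_r}$, which
  gives $\theta(x_{i_r})>y_{i_r}$.  Thus \eqref{eq:test} holds for
  every~$t$, and the points $(x_i,y_i)$ realize~$\sigma$.
\end{proof}

Lemmas~\ref{lem:sot}, \ref{lem:draw}, and~\ref{lem:sound} prove
Theorem~\ref{thm:main}.  For $k=3$, the reduction shows that it is
\ER-hard to distinguish $\rho^2_3(G)=3$ from $\rho^2_3(G)\ge4$.  This
gives the following.

\begin{corollary}\label{cor:input}
  The problem ``$\rho^2_3(G)\le k$?''\ is \ER-complete if $k$ is part of
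  the input.  Approximating $\rho^2_3(G)$ within a factor smaller than
  $4/3$ is \ER-hard.
\end{corollary}

\section{The Complexity of Drawing on Two Planes}
\label{s:two}

Two planes interact along at most one line.  The following result says
that only the order of the vertices on this line matters.  We use the
version for ordered sets given by Dujmovi\'c and
Morin~\cite[Theorem~1]{DM24}.

\begin{theorem}[Da Lozzo et al.~\cite{DDFMR18}, Dujmovi\'c et
  al.~\cite{DFGMR21}]\label{thm:free}
  For a sequence $X=(v_1,\dots,v_s)$ of distinct vertices of a planar
  graph $F$, the following are equivalent.
  \begin{enumerate}
  \item[(i)] There are a plane embedding of $F$, with curves as edges,
    and a simple closed curve that starts in the outer face, visits
    $v_1,\dots,v_s$ in this order, and meets each closed edge in at most
    one point or in the entire edge.
  \item[(ii)] In some drawing of $F$ in $\reals^2$, the vertices
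    $v_1,\dots,v_s$ lie on a line in this order.
  \item[(iii)] For all $x_1<\dots<x_s$, there is a drawing of $F$ in
    $\reals^2$ with $v_i$ at $(x_i,0)$ for each~$i$.
  \end{enumerate}
\end{theorem}

We call such a sequence $X$ \emph{collinear in~$F$}.

\begin{theorem}\label{thm:two}
  The decision problem ``$\rho^2_3(G)\le2$?''\ is \NP-complete.
\end{theorem}

\begin{proof}
  Hardness is due to Chaplick et al.~\cite{CFLRVW23}.  We claim that
  $\rho^2_3(G)\le2$ if and only if the vertices of $G$ can be partitioned
  into a sequence $X$ and sets $Y_1,Y_2$ such that no edge joins $Y_1$ to
  $Y_2$, and $X$ is collinear in both induced subgraphs
  $F_j=G[X\cup Y_j]$.  (If $X$ is empty, this means that both are
  planar.)

  Given a drawing on two distinct planes, let $X$ list the vertices on
  their intersection in order, and let $Y_j$ consist of the vertices
  private to the $j$-th plane.  This partition has the required
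  properties.

  Conversely, by~(iii) we can draw $F_1$ and $F_2$ in two planes through
  a common line $L$, with the vertices of $X$ at the same points of~$L$.
  Small perturbations keep both drawings crossing-free.  So we may assume
  that no vertex of $Y_1\cup Y_2$ lies on $L$, and that no edge within
  $Y_1$ crosses $L$ at the same point as an edge within~$Y_2$.  An edge
  from $X$ to $Y_j$ meets $L$ only at its end in~$X$.  The vertices of
  $X$ and the edges between them belong to both drawings, so no other
  edge crosses them.  Hence the union is a drawing of $G$, and the claim
  follows.

  It remains to certify that $X$ is collinear in a graph~$F$.  The
  certificate is a list of distinct vertices and edges of $F$ that has
  $X$ as a subsequence.  We require that no listed edge has a listed
  endpoint, and that listed vertices that are adjacent in $F$ are
  consecutive in the list.  The verifier subdivides each listed edge once
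  and replaces it in the list by its subdivision vertex.  It appends
  three new vertices, joins the list into a cycle by adding the missing
  edges, and tests the resulting graph for planarity.

  If the graph is planar, then the cycle is a curve as in~(i), where we
  choose the face of $F$ containing the new vertices as the outer face.
  Conversely, given a drawing as in~(ii), list all vertices on the line
  and all edges that cross it at an interior point, in their order along
  the line.  Closing the line by a large arc around the drawing shows
  that this list is accepted.
\end{proof}

\section{Realizability of $\rho^2_3$-Optimal Drawings on the Grid}
\label{s:grid}

Goodman, Pollack, and Sturmfels~\cite{GPS89} proved that there are a
constant $c>0$ and, for every large $n$, a set of $n$ points in general
position in the plane with the following property.  Every set of integer
points with the same orientations of all triples has a coordinate of
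absolute value at least~$2^{2^{cn}}$.  Our reduction transfers this bound
to drawings.

\begin{theorem}\label{thm:grid}
  Every graph $G$ with $\rho^2_3(G)\le3$ has a drawing on three planes
  with integer coordinates.  For every fixed $k\ge3$, there are
  arbitrarily large graphs $G$ with $\rho^2_3(G)=k$ such that every
  drawing of $G$ on $k$ planes with integer coordinates has a coordinate
  of absolute value $2^{2^{\Omega(\nu^{1/4})}}$, where $\nu$ is the
  number of vertices of~$G$.
\end{theorem}

\begin{proof}
  Take a drawing on three planes.  If all three are parallel, they can be
  translated independently, together with their parts of the drawing.
  Every other arrangement of three planes is affinely equivalent to one
  with rational equations.  So we may assume that the planes are
  rational.  Move each vertex slightly to a rational point in the
  intersection of the covering planes that contain it.  The edges stay in
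  their planes, and no crossing appears.  Scaling makes the coordinates
  integral.

  For the second statement, take the point set of~\cite{GPS89}, rotate it
  so that the first coordinates are distinct, and let $\sigma$ be the
  instance that it realizes.  Then $\rho^2_3(G_\sigma)=k$ and
  $\nu=O(n^4)$.  Consider a drawing of $G_\sigma$ on $k$ planes with
  integer coordinates of absolute value at most~$M$, and use the notation
  from the proof of Lemma~\ref{lem:sound}.

  The plane $Q$ is spanned by a wall and a hub of~$A_1$.  So it is the
  zero set of an affine function $g$ with integer coefficients of size
  $M^{O(1)}$.  If $Q$ meets $S$, we can take $\varphi_{A_0}=\pm1/g$.
  Otherwise we can take, up to sign, a Cartesian coordinate that is not
  constant on~$S$.  The numbers in~\eqref{eq:read} are values of
  $\varphi_{A_0}$ at vertices.  Hence they are fractions with numerators
  and denominators of size $M^{O(1)}$.  Clearing denominators gives a
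  realization of $\sigma$ with integer coordinates of size $M^{O(n)}$.
  Therefore $M^{O(n)}\ge2^{2^{cn}}$, and $M\ge2^{2^{\Omega(n)}}$.
\end{proof}

\section{Conclusion and Open Problems}

The complexity of deciding $\rho^2_3(G)\le k$ is now known for every~$k$.
The problem is planarity testing for $k=1$, it is \NP-complete for $k=2$
(Theorem~\ref{thm:two}), and it is \ER-complete for each $k\ge3$
(Theorem~\ref{thm:main}).

The hubs in our graphs have large degree.  Does \ER-hardness persist when
both $k$ and the maximum degree are bounded?  Corollary~\ref{cor:input}
concerns only factors below $4/3$.  Is there a polynomial-time
constant-factor approximation algorithm for~$\rho^2_3$?  Finally,
rational coordinates always suffice on three planes
(Theorem~\ref{thm:grid}).  Is there a graph all of whose
$\rho^2_3$-optimal drawings need an irrational coordinate, and if so,
what is the smallest plane cover number of such a graph?

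\end{document}
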